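\documentclass{amsart}

\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{proc}[thm]{Procedure}

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\type}{type}
\DeclareMathOperator{\ov}{ov}
\DeclareMathOperator{\ao}{ao}
\DeclareMathOperator{\wt}{wt}
\DeclareMathOperator{\cl}{cl}
\DeclareMathOperator{\ch}{ch}
\newcommand{\Sn}{\mathfrak{S}_n}
\newcommand{\tpo}{(\mathbf{3}+\mathbf{1})}

\begin{document}

\title[The Stanley--Stembridge reduction conjecture]{A disproof of the Stanley--Stembridge reduction conjecture for Jacobi--Trudi immanants}
\author{Claude}
\date{Autonomous unpublished manuscript}

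\subjclass[2020]{Primary 05E05; Secondary 05C15, 15A15, 20C08}

\begin{abstract}
In 1993, Stanley and Stembridge proposed two conjectures that together imply the Schur positivity of monomial immanants of Jacobi--Trudi matrices. One is the $e$-positivity conjecture for $\tpo$-free posets, now a theorem of Hikita. The other states that the immanant character attached to any partition $\theta$ and any skew shape is a sum of immanant characters attached to one-row partitions. It is known to hold when $\theta_2\le 2$. We show that it is false and that this bound is sharp: once the parts of $\theta$ after the first are fixed with $\theta_2\ge 3$, the conjecture fails for every sufficiently large $\theta_1$. It still fails if arbitrary $\tpo$-free posets are allowed as summands. As a consequence, we disprove the conjecture of Abreu and Nigro that every Kazhdan--Lusztig character is a nonnegative integral combination of codominant ones, even at $q=1$.
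\end{abstract}

\maketitle

\section{Introduction}

The Kostka numbers $K_{\theta,\gamma}$ expand the complete homogeneous symmetric function $h_\gamma$ in the Schur functions $s_\theta$, and the Jacobi--Trudi determinant inverts this expansion. Let $\mu/\nu$ be a skew shape with $n$ rows and $N$ cells. For a permutation $\sigma\in\Sn$, define the sequence $\Delta(\sigma)$ by
\[
\Delta_i(\sigma)=\mu_i-\nu_{\sigma(i)}+\sigma(i)-i ,
\]
so that $s_{\mu/\nu}=\sum_\sigma \sgn(\sigma)h_{\Delta(\sigma)}$. When $\nu$ is empty, the signed sum $\sum_\sigma\sgn(\sigma)K_{\theta,\Delta(\sigma)}$ is an entry of the product $KK^{-1}$. E\u{g}ecio\u{g}lu and Remmel~\cite{ER} evaluate this product by a sign-reversing involution. Sagan and Lee~\cite{SL} study the opposite product with a view toward chromatic symmetric functions. Allen, Celano, and Mason~\cite{ACM} treat both products by keeping track of the permutation $\sigma$.

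Recording the cycle type of $\sigma$ leads to much harder questions. For $\theta\vdash N$, set
\begin{equation}\label{eq:E}
E^\theta_{\mu/\nu}=\sum_{\sigma\in\Sn}K_{\theta,\Delta(\sigma)}\,p_{\type(\sigma)},
\end{equation}
where $K_{\theta,\gamma}=0$ if $\gamma$ has a negative entry. This is the Frobenius characteristic of the \emph{immanant character} of Stembridge~\cite{Ste}. The coefficient of $h_\lambda$ in $E^\theta_{\mu/\nu}$ is the coefficient of $s_\theta$ in the \emph{monomial immanant} of the Jacobi--Trudi matrix, that is, the immanant for the virtual character $\sum_\xi K^{-1}_{\lambda,\xi}\chi^\xi$. Stembridge conjectured that these coefficients are nonnegative \cite[Conjecture 4.1]{Ste}; see also \cite[Problem 18]{Sta00}.

Stanley and Stembridge~\cite{SS} proposed to prove this in two steps. One step is the case $\theta=(N)$, in which $\omega E^{(N)}_{\mu/\nu}$ is the chromatic symmetric function of a unit interval graph. Their Conjecture 5.5 extends this case to incomparability graphs of $\tpo$-free posets. It was proved by Hikita~\cite{Hik}, using a reduction of Guay-Paquet~\cite{GP}. The other step reduces every $\theta$ to the one-row case. We call it the \emph{reduction conjecture}.

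\begin{conj}[{\cite[Conjecture 5.1]{SS}; see also \cite[Conjecture 1.2]{Les}}]\label{conj:SS}
Every $E^\theta_{\mu/\nu}$ is a nonnegative integer combination of functions of the form $E^{(N')}_{\mu'/\nu'}$.
\end{conj}

Lesnevich~\cite{Les} proves Conjecture~\ref{conj:SS} when $\theta$ is a hook. Zeng, Hasan, Yang, Meng, and Kvinge recently extended his decomposition as follows.

\begin{thm}[{\cite[Section 4.5]{ZHYMK}}]\label{thm:known}
If $\theta_2\le 2$, then Conjecture~\ref{conj:SS} holds for $\theta$ and every skew shape.
\end{thm}

Our main result is that the conjecture fails immediately beyond this range. It fails even if one admits all of the summands covered by Hikita's theorem.

\begin{thm}\label{thm:main}
Let $\eta$ be a partition with $\eta_1\ge 3$. For every sufficiently large $N$ there is a connected skew shape $\mu/\nu$ with $N$ cells such that, for $\theta=(N-|\eta|,\eta_1,\eta_2,\dots)$, the function $\omega E^\theta_{\mu/\nu}$ is not a nonnegative integer combination of chromatic symmetric functions of incomparability graphs of $\tpo$-free posets. In particular, Conjecture~\ref{conj:SS} is false.
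\end{thm}

The shapes are explicit. For $\eta=(3)$ our estimates give one with $7211$ rows, and no step of the proof needs a computer. Theorems~\ref{thm:known} and~\ref{thm:main} combine into a classification.

\begin{cor}\label{cor:classification}
Fix a partition $\eta$. For all sufficiently large $N$, Conjecture~\ref{conj:SS} holds for $\theta=(N-|\eta|,\eta_1,\eta_2,\dots)$ and every skew shape if and only if $\eta_1\le 2$.
\end{cor}

Haiman~\cite[Conjecture 3.1]{Hai} proposed a Hecke algebra version of the reduction: the character of each Kazhdan--Lusztig basis element $C'_w$ should be a sum of such characters for codominant permutations. Abreu and Nigro~\cite{AN} found a counterexample in $\mathfrak{S}_8$. Their character is $q^{1/2}+q^{-1/2}$ times a codominant one, so it gives no obstruction at $q=1$. They therefore conjectured that the reduction holds with coefficients in $\mathbb{N}[q]$ \cite[Conjecture 1.9]{AN}. This is also false.

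\begin{thm}\label{thm:KL}
There is a permutation $w\in\mathfrak{S}_{7211}$ such that the character of $C'_w$ at $q=1$ is not a nonnegative integer combination of the characters at $q=1$ of the elements $C'_u$ with $u$ codominant.
\end{thm}

The idea of the proof is as follows. We choose $\mu/\nu$ so that the coefficient of the highest power of one variable in $\omega E^\theta_{\mu/\nu}$ is the chromatic symmetric function of a single graph $R$. Any decomposition must then contain a graph $G$ with a unique maximum independent set, and we show that deleting this set from $G$ leaves a copy of $R$. The graph $R$ is built so that every such $G$ has exponentially more acyclic orientations than the whole decomposition can contain.

Section~\ref{sec:background} expresses \eqref{eq:E} as a weighted sum over colorings. Section~\ref{sec:layers} describes the $\tpo$-free posets with a unique longest chain. In Section~\ref{sec:R} we construct $R$ and establish its two key properties. Theorem~\ref{thm:main} is proved in Section~\ref{sec:proof} and Theorem~\ref{thm:KL} in Section~\ref{sec:KL}.

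\section{Background on Jacobi--Trudi matrices and chromatic symmetric functions}\label{sec:background}

A \emph{coloring} of a finite set $V$ is a map $\kappa:V\to\mathbb{Z}_{>0}$, and $x^\kappa=\prod_{v\in V}x_{\kappa(v)}$. The \emph{chromatic symmetric function} $X_G$ of a graph $G$ is the sum of $x^\kappa$ over its proper colorings~\cite{Sta95}. For a symmetric function $F$, let $\partial_jF$ be the coefficient of $x_1^j$, viewed as a symmetric function of the other variables. Then
\begin{equation}\label{eq:partial}
\partial_jX_G=\sum_I X_{G-I},
\end{equation}
where $I$ runs over the independent sets of size $j$.

Let $\chi_G$ be the chromatic polynomial, and put $\tau(G)=|\chi_G'(0)|$. The number $\tau(G)$ is nonzero exactly when $G$ is connected, and it is multiplicative when two graphs are glued at a vertex. By \cite[Theorem 2.6]{Sta95},
\begin{equation}\label{eq:p}
X_G=\sum_{\pi}\ \prod_{U\in\pi}(-1)^{|U|-1}\tau(G[U])\,p_{|U|},
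\end{equation}
where $\pi$ runs over the set partitions of the vertices. So for connected $G$, the function $X_G$ determines the numbers
\begin{equation}\label{eq:W}
W_j(G)=\frac{1}{\tau(G)}\sum_{|U|=j}\tau(G[U])\,\tau(G-U)\qquad(0<j<|V(G)|).
\end{equation}
It also determines the independence number and $\chi_G$. In turn, $\chi_G$ determines the numbers of vertices, edges, and triangles, the chromatic number, and whether $G$ is connected. For a connected graph with at least one edge, the number of blocks is the multiplicity of the root $1$ of $\chi_G$~\cite{WZ}.

Let $\ao$ be the linear functional with $\ao(p_\lambda)=(-1)^{|\lambda|-\ell(\lambda)}$. Then $\ao(X_G)=|\chi_G(-1)|$ is the number of acyclic orientations of $G$, so it is positive.

The vertices of a chordal graph can be ordered so that the earlier neighbors of each vertex form a clique. If the $i$th vertex has $d_i$ earlier neighbors, then
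\begin{equation}\label{eq:exponents}
\chi_G(t)=\prod_i(t-d_i)\qquad\text{and}\qquad \ao(X_G)=\prod_i(d_i+1).
\end{equation}
We call the $d_i$ the \emph{exponents} of $G$. A graph on a totally ordered set is \emph{natural} if each edge lies in a clique of consecutive vertices. These are the natural unit interval graphs. They are chordal, and their exponents can be read from the given order.

We encode row $i$ of a skew shape $\mu/\nu$ by the set of integers
\[
J_i=[l_i,r_i],\qquad l_i=i-\mu_i,\quad r_i=i-\nu_i .
\]
Both $(l_i)$ and $(r_i)$ are strictly increasing, and $l_i\le r_i$. Conversely, any two such sequences come from a skew shape after a common translation. Rows $i$ and $i+1$ share $|J_i\cap J_{i+1}|$ columns. The Jacobi--Trudi matrix is $(h_{r_j-l_i})_{i,j}$, and $\Delta_i(\sigma)=r_{\sigma(i)}-l_i$.

For a set of rows $U=\{i_1<\dots<i_m\}$, let $D_U$ be the skew shape encoded by $J_{i_1},\dots,J_{i_m}$. Define the \emph{overlap} of $U$ to be
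\[
\ov(U)=|J_{i_1}\cap J_{i_2}|+\dots+|J_{i_{m-1}}\cap J_{i_m}|.
\]
Since the endpoints increase,
\begin{equation}\label{eq:ov}
\ov(U)\ge|J_i\cap J_j|\qquad\text{for all distinct }i,j\in U.
\end{equation}
For a coloring $\kappa$ of $[n]$, let $\ov(\kappa)$ be the sum of the overlaps of its color classes. Let $D_\kappa$ be the union of the shapes $D_U$ of the color classes, placed so that they share no rows or columns. Finally, for a skew shape $D$, let $\overline D$ be obtained by deleting the top cell of each nonempty column.

We write $X^\theta_{\mu/\nu}=\omega E^\theta_{\mu/\nu}$. The next lemma is a form of the standard expansion of immanants by principal minors; compare~\cite{SS}.

\begin{lem}\label{lem:colorings}
Let $\theta=(N-|\eta|,\eta_1,\eta_2,\dots)$. Then $X^\theta_{\mu/\nu}=\sum_\kappa m_\kappa x^\kappa$, summed over all colorings of $[n]$, where $m_\kappa=\langle s_{D_\kappa},s_\theta\rangle$. Moreover,
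\begin{enumerate}
\item if $\ov(\kappa)>|\eta|$, then $m_\kappa=0$, and
\item if $\ov(\kappa)=|\eta|$, then $m_\kappa=\langle s_{\overline{D_\kappa}},s_\eta\rangle$.
\end{enumerate}
\end{lem}

\begin{proof}
The function $p_{\type(\sigma)}$ is the sum of $x^\kappa$ over the colorings that are constant on the cycles of $\sigma$. Hence $\kappa$ receives the weight $\sum_\sigma\sgn(\sigma)\langle h_{\Delta(\sigma)},s_\theta\rangle$, where $\sigma$ runs over the permutations preserving each color class. The signed sum of the $h_{\Delta(\sigma)}$ is a product of principal minors of the Jacobi--Trudi matrix, and this product is $s_{D_\kappa}$.

The shape $D=D_\kappa$ has $c=N-\ov(\kappa)$ nonempty columns. A semistandard tableau has at most one $1$ in each column, so $\partial_js_D=0$ for $j>c$, and $\partial_cs_D=s_{\overline D}$. Since $s_D$ is Schur positive, each $s_\lambda$ occurring in it has $\lambda_1\le c$. This proves (1). For such $\lambda$, we have $\partial_cs_\lambda=s_{(\lambda_2,\lambda_3,\dots)}$ if $\lambda_1=c$, and $\partial_cs_\lambda=0$ otherwise. This proves (2).
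\end{proof}

Taking $\eta$ empty shows that $X^{(N)}_{\mu/\nu}$ is the chromatic symmetric function of the intersection graph of $J_1,\dots,J_n$. No $J_i$ contains another, so this is the incomparability graph of a $\tpo$-free interval order. From now on, we call a graph \emph{admissible} if it is the incomparability graph of a $\tpo$-free poset. Induced subgraphs of admissible graphs are admissible.

\begin{ex}
The shape $(4,3)$ has $J_1=[-3,1]$ and $J_2=[-1,2]$, which share three points. Here $X^{(5,2)}_{(4,3)}=p_1^2-p_2$ is the chromatic symmetric function of an edge, while $X^{(4,3)}_{(4,3)}=p_1^2$ is that of two isolated vertices. Thus it takes three cells below the first row of $\theta$ to let these two rows have the same color.
\end{ex}

\section{Layered graphs and unique maximum independent sets}\label{sec:layers}

The following notion is close to the levels used in the study of $\tpo$-free posets, for instance in~\cite{GP}.

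\begin{defn}
A \emph{layered graph} $L$ is a graph together with an ordered partition $(L_1,\dots,L_m)$ of its vertices into possibly empty cliques, called \emph{layers}, such that no edge joins $L_i$ to $L_j$ when $|i-j|\ge2$. Its \emph{weight} is
\[
\wt(L)=\prod_{i=1}^m(|L_i|+1).
\]
The \emph{frame} $\widehat L$ is the graph obtained by adding pairwise nonadjacent vertices $t_0,\dots,t_m$, called \emph{pegs}, and joining each vertex of $L_i$ to $t_{i-1}$ and $t_i$.
\end{defn}

\begin{lem}\label{lem:frame}
The pegs form the unique maximum independent set of $\widehat L$. Conversely, an admissible graph with a unique maximum independent set $I$ is a frame whose set of pegs is $I$.
\end{lem}

\begin{proof}
An independent set that meets $j\ge1$ layers contains one vertex from each of them and misses at least $j+1$ pegs. It therefore has at most $m$ vertices.

For the converse, let $t_0<\dots<t_m$ be the unique longest chain of a $\tpo$-free poset, and let $v$ be another element. The $t_i$ incomparable to $v$ are consecutive. There are at most two of them because the poset is $\tpo$-free. There are at least two, since otherwise $v$ would lie in a chain with at least $m+1$ elements. Let $L_i$ consist of the elements incomparable to $t_{i-1}$ and $t_i$.

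Two comparable elements of $L_i$ could replace $t_{i-1}$ and $t_i$ in the chain, so $L_i$ is a clique. If $v\in L_i$ and $v'\in L_j$ with $j\ge i+2$, then $t_{i-1}<t_i<v'$. The element $v$ cannot be incomparable to all three, so it is comparable to $v'$.
\end{proof}

This lets us single out one summand in a decomposition, however many summands there are.

\begin{lem}\label{lem:top}
Let $F=X_{G_1}+\dots+X_{G_r}$, where the $G_i$ are admissible. Suppose that $\partial_jF=0$ for all $j>M$ and that $\partial_MF=X_Q$ for some graph $Q$. Then one of the $G_i$ is a frame $\widehat L$, where $L$ has $M-1$ layers and $X_L=X_Q$.
\end{lem}

\begin{proof}
By \eqref{eq:partial}, no $G_i$ has an independent set with more than $M$ vertices, and $X_Q$ is the sum of $X_{G_i-I}$ over the pairs $(i,I)$ with $I$ independent in $G_i$ of size $M$. Every graph on $d$ vertices has $d!$ as its coefficient of $x_1\cdots x_d$. Hence there is exactly one such pair, and Lemma~\ref{lem:frame} applies.
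\end{proof}

Let $\cl_j(G)$ be the number of cliques of size $j$ in $G$, with $\cl_0(G)=1$.

\begin{lem}\label{lem:cliques}
For every layered graph $L$ and every $j\ge0$,
\begin{equation}\label{eq:cliques}
\cl_{j+1}(\widehat L)=\cl_{j+1}(L)+\cl_j(L)+\sum_{i=1}^m\binom{|L_i|}{j}.
\end{equation}
If $L$ is chordal with exponents $d_1,d_2,\dots$, then
\begin{equation}\label{eq:aoframe}
\ao(X_{\widehat L})=\wt(L)\prod_i(d_i+2).
\end{equation}
\end{lem}

\begin{proof}
A nonempty clique of $L$ can be extended by a peg in two ways if it lies in one layer, and in one way otherwise. This gives \eqref{eq:cliques} for $j\ge1$. The case $j=0$ counts vertices.

Now let $L$ be chordal. Suppose that an induced cycle of $\widehat L$ of length at least four passes through $t_i$. The two neighbors of $t_i$ on the cycle are nonadjacent, so one lies in $L_i$ and the other in $L_{i+1}$. The rest of the cycle must use an edge between $L_i$ and $L_{i+1}$. Both ends of that edge are adjacent to $t_i$, which is impossible. Hence $\widehat L$ is chordal.

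Counting cliques by their last vertex gives $\cl_{j+1}(L)=\sum_i\binom{d_i}{j}$. Thus \eqref{eq:cliques} becomes
\[
\cl_{j+1}(\widehat L)=\binom0j+\sum_i\binom{d_i+1}{j}+\sum_{i=1}^m\binom{|L_i|}{j}.
\]
The sums $\sum\binom dj$ for $j\ge0$ determine a finite multiset of nonnegative integers $d$. So the exponents of $\widehat L$ are $0$, the numbers $d_i+1$, and the numbers $|L_i|$. Now apply \eqref{eq:exponents}.
\end{proof}

\section{A rigid graph whose layerings have large weight}\label{sec:R}

\begin{defn}\label{def:S}
For integers $f,g\ge0$, the layered graph $S_{f,g}$ has layers
\[
B'_f,\ A'_f,\ \dots,\ B'_1,\ A'_1,\ B'_0,\ B_0,\ A_1,\ B_1,\ \dots,\ A_g,\ B_g,
\]
where $|A_i|=|A'_i|=3$, $B_i=\{u_i,v_i\}$, and $B'_i=\{u'_i,v'_i\}$. Its edges are as follows.
\begin{enumerate}
\item The sets $B'_0\cup B_0$, $A_i\cup B_i$, and $A'_i\cup B'_i$ are cliques.
\item The vertex $v_{i-1}$ is joined to all of $A_i$, and $v'_{i-1}$ is joined to all of $A'_i$.
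\end{enumerate}
\end{defn}

See Figure~\ref{fig:S}. Fix $k\ge2$, and set
\[
S=S_{k,k}\qquad\text{and}\qquad R=\widehat S .
\]
We name the pegs of $R$ as follows. The peg $c_0$ is joined to $B'_0\cup B_0$. For $1\le i\le k$, the peg $b_i$ is joined to $B_{i-1}\cup A_i$ and the peg $c_i$ is joined to $A_i\cup B_i$. The last peg $b_{k+1}$ is joined to $B_k$. The pegs $b'_i$ and $c'_i$ are their mirror images.

The graph $R$ has $14k+7$ vertices. It is natural for the order
\begin{equation}\label{eq:order}
\dots,\ A'_1,\ b'_1,\ v'_0,\ u'_0,\ c_0,\ u_0,\ v_0,\ b_1,\ A_1,\ c_1,\ u_1,\ v_1,\ b_2,\ A_2,\ \dots,\ v_k,\ b_{k+1}.
\end{equation}
Indeed, its edges are covered by the \emph{central clique} $\{v'_0,u'_0,c_0,u_0,v_0\}$ together with the cliques
\begin{equation}\label{eq:Rcliques}
\{u_{i-1},v_{i-1},b_i\},\qquad \{v_{i-1},b_i\}\cup A_i,\qquad A_i\cup\{c_i,u_i,v_i\}
\end{equation}
and their mirror images. In particular, $R$ and $S$ are chordal.

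\begin{figure}
\centering
\begin{tikzpicture}[xscale=1.4,yscale=.6]
\foreach \x in {0,2,4}{\fill[black!12,rounded corners] (\x-.35,-1.5) rectangle (\x+1.35,1.5);}
\foreach \y in {-1,0,1}{
  \draw (2,.5)--(1,\y); \draw (3,.5)--(4,\y);
  \node at (1,\y) {$\bullet$}; \node at (4,\y) {$\bullet$};}
\foreach \x in {0,2,3,5}{\node at (\x,.5) {$\bullet$}; \node at (\x,-.5) {$\bullet$};}
\node[above] at (0,.5) {$v'_1$}; \node[above] at (2,.5) {$v'_0$};
\node[above] at (3,.5) {$v_0$}; \node[above] at (5,.5) {$v_1$};
\node at (0,-2.1) {$B'_1$}; \node at (1,-2.1) {$A'_1$}; \node at (2,-2.1) {$B'_0$};
\node at (3,-2.1) {$B_0$}; \node at (4,-2.1) {$A_1$}; \node at (5,-2.1) {$B_1$};
\end{tikzpicture}
\caption{The layered graph $S_{1,1}$. Each shaded set is a clique.}
\label{fig:S}
\end{figure}

\subsection{The chromatic symmetric function determines $R$}

We locate the clique $B'_0\cup B_0$ using power sum coefficients with two parts, much as one does for trees in~\cite{MMW}.

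\begin{lem}\label{lem:W}
Let $f+g=2k$, so that $S_{f,g}$ has $10k+4$ vertices.
\begin{enumerate}
\item If $4\le j\le 10k$, then $W_j(S_{f,g})\le 2/3$.
\item The number $W_{5k+1}(S_{f,g})$ equals $2/3$ if $f=g$ and equals $1/2$ otherwise.
\end{enumerate}
\end{lem}

\begin{proof}
The blocks of $S_{f,g}$ form a chain. They are the clique $B'_0\cup B_0$, with \emph{ends} $v'_0$ and $v_0$, the subgraphs on $\{v_{i-1}\}\cup A_i\cup B_i$, with \emph{ends} $v_{i-1}$ and $v_i$, and the primed copies of the latter.

A set $U$ contributes to \eqref{eq:W} only if $U$ and its complement are both connected. The edges between them then form a minimal edge cut, so exactly one block is split. By the multiplicativity of $\tau$, the contribution can be computed inside that block. If the two ends of the block lie on the same side, then the other side lies within the block and has at most three vertices. (It cannot contain all of $A_i$, because the two ends must remain connected.) For $4\le j\le10k$, the ends are therefore separated, and
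\[
W_j(S_{f,g})=w_j+w_{10k+4-j},
\]
where $w_j$ is the contribution of the sets $U$ of size $j$ that contain $v'_f$ but not $v_g$.

In the block $B'_0\cup B_0$, placing $t\in\{0,1,2\}$ further vertices with $v'_0$ contributes $\binom2t t!\,(2-t)!/3!=1/3$.

The block on $\{v_{i-1}\}\cup A_i\cup B_i$ has $\tau=3\cdot4!=72$. Suppose that $v_{i-1}$ is placed with a set $T\subseteq A_i\cup\{u_i\}$ of size $t$. For $t=0$ the contribution is $4!/72=1/3$. For each $t$ with $1\le t\le4$ it is
\[
\frac1{72}\sum_{|T|=t}|T\cap A_i|\,(t-1)!\,(4-t)!=\frac{3}{72}\binom{3}{t-1}(t-1)!\,(4-t)!=\frac14 .
\]
Each value of $j$ arises from exactly one block and one value of $t$. Consequently $w_j=1/3$ in the following three cases, and $w_j=1/4$ otherwise:
\begin{itemize}
\item $j\le 5f$ and $j\equiv0\pmod5$;
\item $5f<j<5f+4$;
\item $j\ge5f+4$ and $j\equiv4\pmod5$.
\end{itemize}
Part (1) follows. So does part (2), since $W_{5k+1}=w_{5k+1}+w_{5k+3}$.
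\end{proof}

\begin{thm}\label{thm:rigid}
If $R^*$ is admissible and $X_{R^*}=X_R$, then $R^*$ is isomorphic to $R$.
\end{thm}

\begin{proof}
By Lemmas~\ref{lem:frame} and~\ref{lem:top}, we have $R^*=\widehat L$ for a layered graph $L$ with $4k+2$ layers and $X_L=X_S$. It is enough to show that $L$ and $S$ are isomorphic as layered graphs.

\emph{Step 1: the sizes of the layers.} The graphs $L$ and $S$ have the same numbers of vertices, edges, and triangles, and so do their frames. By \eqref{eq:cliques} with $j=2$, the sum $\sum_i\binom{|L_i|}2$ has the same value as it does for $S$. The same is true of $\sum_i|L_i|$ and of the number of layers. Hence
\[
\sum_i(|L_i|-2)(|L_i|-3)=0 .
\]
Each term is nonnegative, so every layer has size $2$ or $3$. Counting vertices shows that exactly $2k$ layers have size $3$.

\emph{Step 2: the cliques.} Put $Q_i=L_{2i-1}\cup L_{2i}$ for $1\le i\le2k+1$. Suppose that $Q_i$ contains two nonadjacent vertices. Adding one vertex from each of $L_1,L_3,\dots,L_{2i-3}$ and $L_{2i+2},L_{2i+4},\dots,L_{4k+2}$ gives an independent set of size $2k+2$. But $S$ is covered by $2k+1$ cliques, so it has no such set. Thus every $Q_i$ is a clique.

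Since $S$ is $5$-colorable, so is $L$, and $|Q_i|\le5$. By Step 1, one of the $Q_i$ has size $4$ and the others have size $5$.

\emph{Step 3: the remaining edges.} Call the set of edges between $L_{2i}$ and $L_{2i+1}$ the $i$th \emph{junction}, for $1\le i\le2k$. Comparing with $S$, we see that the junctions contain $6k$ edges in total. No junction is empty, because $L$ is connected. A junction with a single edge would be a bridge with at least four vertices on each side. It would give $W_j(L)\ge1$ for some $j$ with $4\le j\le10k$, contrary to Lemma~\ref{lem:W}(1). So each junction has at least two edges.

Two edges of the $i$th junction that share a vertex form a triangle with an edge of $Q_i$ or $Q_{i+1}$. Two disjoint edges form a $4$-cycle with an edge of $Q_i$ and an edge of $Q_{i+1}$. Hence every block of $L$ contains some $Q_i$. Like $S$, the graph $L$ has $2k+1$ blocks, so the $Q_i$ lie in distinct blocks. Therefore no junction has two disjoint edges, and each junction is a star with at most three edges. As the total is $6k$, each junction is a star whose leaves form an entire layer of size $3$.

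\emph{Step 4: the order of the layers.} There are $2k$ junctions and $2k$ layers of size $3$, and distinct junctions involve distinct layers. Hence each junction joins a layer of size $3$ to a layer of size $2$, and the first and last layers have size $2$. Together with Step 2, this forces the sequence of layer sizes to be
\[
\underbrace{(2,3),\dots,(2,3)}_{f},\ (2,2),\ \underbrace{(3,2),\dots,(3,2)}_{g}
\]
for some $f$ and $g$ with $f+g=2k$. So $L$ is isomorphic to $S_{f,g}$ as a layered graph, and Lemma~\ref{lem:W}(2) gives $f=g=k$.
\end{proof}

\subsection{The layerings of $R$}

Consider the following ordered partition of the vertices of $R$ into $4k+3$ cliques, written from the center outward and continued symmetrically on the left:
\begin{equation}\label{eq:cheap}
\dots,\ \{u'_0,c_0,u_0\},\ \{v_0,b_1\},\ A_1\cup\{c_1,u_1\},\ \{v_1,b_2\},\ \dots,\ A_k\cup\{c_k,u_k\},\ \{v_k,b_{k+1}\}.
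\end{equation}
The only edge that skips a part is $v'_0v_0$. Deleting it gives a layered graph $R^-$, which is still natural for the order \eqref{eq:order}. Its weight is
\begin{equation}\label{eq:cheapweight}
\wt(R^-)=4\,(3\cdot18^k)^2=36\cdot18^{2k}.
\end{equation}
Restoring this one edge forces a change in the layers along an entire half of the graph.

\begin{prop}\label{prop:weight}
Every layered graph $L$ with underlying graph $R$ satisfies
\[
\wt(L)\ge20^k\,18^{k-2}.
\]
\end{prop}

\begin{proof}
Write $x\equiv y$ if $x$ and $y$ lie in the same layer. A clique meets at most two layers, and these are consecutive. We use two consequences.
\begin{enumerate}
\item[(a)] If $x\equiv y$, and every vertex of a clique $Q$ is adjacent to $x$ but neither equal nor adjacent to $y$, then $Q$ lies in one layer.
\item[(b)] If $x',x,y,y'$ is an induced path, and a further vertex $z$ is adjacent to $x$ and $y$ but not to $x'$ or $y'$, then $z\equiv x$ or $z\equiv y$.
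\end{enumerate}
For (a), let $x,y\in L_j$. Then $Q\subseteq L_{j-1}\cup L_{j+1}$, and $Q$ cannot meet both of these layers. Statement (b) is clear if $x\not\equiv y$. If $x,y\in L_j$, then $x'$ and $y'$ lie in $L_{j-1}\cup L_{j+1}$, one in each because they are nonadjacent. The vertex $z$ can share a layer with neither, so $z\in L_j$.

Let $\|x\|$ be one more than the size of the layer containing $x$. The pegs of $R$ are pairwise nonadjacent, so they lie in distinct layers of $L$. Thus $\wt(L)$ is at least the product of $\|x\|$ over any set of pegs of $R$.

Call an index $i\in\{0,\dots,k\}$ \emph{closed} if $c_i\equiv v_i$. Suppose that $i<k$ is closed. By (a) with $(x,y)=(v_i,c_i)$, the clique $\{b_{i+1}\}\cup A_{i+1}$ lies in one layer. By (a) with $x\in A_{i+1}$ and $y=b_{i+1}$, so does $\{c_{i+1}\}\cup B_{i+1}$. Hence $i+1$ is closed, and
\begin{equation}\label{eq:twenty}
\|b_{i+1}\|\,\|c_{i+1}\|\ge5\cdot4=20 .
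\end{equation}

Suppose next that $i\ge1$ is not closed. For each $a\in A_i$, apply (b) to the path $b_i,a,v_i,b_{i+1}$ and the vertex $c_i$. This gives $a\equiv c_i$. Then (a) with $(x,y)=(a,c_i)$ gives $v_{i-1}\equiv b_i$.

It follows that if $1\le i<k$ and neither $i$ nor $i+1$ is closed, then each of $A_i\cup\{c_i\}$ and $\{v_i,b_{i+1}\}$ lies in one layer. The vertex $u_i$ is adjacent to both $c_i$ and $v_i$, so it belongs to one of these two layers. In this case
\begin{equation}\label{eq:eighteen}
\|c_i\|\,\|b_{i+1}\|\ge\min(6\cdot3,\,5\cdot4)=18 .
\end{equation}

Let $j$ be the smallest closed index, or $j=k$ if there is none. Multiply \eqref{eq:eighteen} for $1\le i\le j-2$ and \eqref{eq:twenty} for $j\le i<k$. These inequalities involve distinct pegs, none of which is $c_0$. So the unprimed half of $R$ contributes at least $18^{k-2}$ to the weight, and at least $20^k$ if $c_0\equiv v_0$. By symmetry, the primed half contributes at least $18^{k-2}$, and at least $20^k$ if $c_0\equiv v'_0$. Finally, applying (b) to the path $b'_1,v'_0,v_0,b_1$ shows that $c_0\equiv v_0$ or $c_0\equiv v'_0$.
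\end{proof}

\section{A combinatorial proof of Theorem~\ref{thm:main}}\label{sec:proof}

We now build a skew shape that has $R$ as its top coefficient but is only about as large, measured by $\ao$, as the frame of $R^-$.

Let $H^-=\widehat{R^-}$, and let $I$ be the set of its $4k+4$ pegs. This graph has $n_0=18k+11$ vertices. Order them as in \eqref{eq:order}, inserting the elements of $I$ between the parts of \eqref{eq:cheap} and at the two ends, and identify them with $1,\dots,n_0$. Near the center the order reads
\[
\dots,\ b'_1,\ v'_0,\ y,\ u'_0,\ c_0,\ u_0,\ z,\ v_0,\ b_1,\ \dots,
\]
where $y,z\in I$. Let $H$ be obtained from $H^-$ by adding the four edges
\[
v'_0v_0,\qquad v'_0z,\qquad yv_0,\qquad yz .
\]
Then $H-I=R$.

Both $H^-$ and $H$ are natural. Indeed, a layer of $R^-$ together with its two pegs is a clique of consecutive vertices. A clique of consecutive vertices of $R^-$ that meets two layers stays so when the peg between these layers is added. The four new edges lie in the clique of seven consecutive vertices from $v'_0$ to $v_0$.

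\begin{proc}\label{proc:shape}
Let $\eta$ be a partition with $\eta_1\ge3$. Let $\rho$ be obtained by deleting the bottom cell from each of the last three columns of $\eta$, and put $\ell=\ell(\rho)$ and $n=n_0+\ell$.
\begin{enumerate}
\item List the symbols $l_1,\dots,l_{n_0}$ in order. Directly after each $l_j$, insert in increasing order of $i$ the symbols $r_i$ for which $j$ is the last vertex equal or adjacent to $i$ in $H$. For $i<j$, the symbol $l_j$ then precedes $r_i$ exactly when $ij$ is an edge of $H$.
\item The symbols $l_z,\ l_{v_0},\ r_{v'_0},\ r_y$ are consecutive in this list. Assign integers to all the symbols so that the successive differences among these four are $1,0,1$ and every other successive difference is $|\eta|+1$.
\item For $1\le i\le\ell$, set $r_{n_0+i}=r_{n_0}+i$ and $l_{n_0+i}=r_{n_0}+i-\rho_i$.
\item Decrease $l_1$ by any nonnegative integer. Let $\mu/\nu$ be the skew shape encoded by the intervals $J_i=[l_i,r_i]$ for $1\le i\le n$.
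\end{enumerate}
\end{proc}

The claim in Step (2) holds because $z$ and $v_0$ are consecutive vertices with the same first neighbor $v'_0$, while $v'_0$ and $y$ are consecutive vertices with the same last neighbor $v_0$. In Step (3), every new endpoint exceeds all the old endpoints other than $r_{n_0}$, since $\rho_1\le|\eta|$. So both sequences of endpoints are strictly increasing. The construction has the following properties.

\begin{enumerate}
\item[(P1)] The intersection graph of $J_1,\dots,J_{n_0}$ is $H$.
\item[(P2)] The edges $v'_0v_0$, $v'_0z$, $yv_0$, $yz$ correspond to intersections of sizes $1,2,2,3$, respectively. Each edge of $H^-$ corresponds to an intersection of size greater than $|\eta|$.
\item[(P3)] The last $\ell$ rows form a copy of $\rho$, left-justified under row $n_0$. Their intervals are disjoint from $J_1,\dots,J_{n_0-1}$.
\end{enumerate}

Consecutive intervals meet, so $\mu/\nu$ is connected. Step (4) lets its size $N$ take every sufficiently large value without affecting $n$ or (P1)--(P3). Put
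\[
\theta=(N-|\eta|,\eta_1,\eta_2,\dots),\qquad F=X^\theta_{\mu/\nu},\qquad M=|I|+\ell .
\]

\begin{lem}\label{lem:topF}
We have $\partial_jF=0$ for $j>M$, and $\partial_MF=X_R$.
\end{lem}

\begin{proof}
Let $\kappa$ be a coloring with $m_\kappa\ne0$, and let $U=\kappa^{-1}(1)$. By Lemma~\ref{lem:colorings}(1), inequality \eqref{eq:ov}, and (P2), the set $U\cap[n_0]$ is independent in $H^-$. Lemma~\ref{lem:frame} then gives $|U|\le M$, with equality only if
\[
U=I\cup\{n_0+1,\dots,n\}.
\]

Now let $\kappa$ be any coloring with this class of color $1$. The only two intervals indexed by $I$ that meet are $J_y$ and $J_z$, and $n_0\in I$. By (P2) and (P3), the shape $\overline{D_U}$ consists of a row of three cells and a copy of $\rho$, in different rows and columns. In particular $\ov(U)=3+|\rho|=|\eta|$.

Hence $m_\kappa=0$ unless all the other color classes have overlap zero. By (P1), this means that $\kappa$ restricts to a proper coloring of $H-I=R$. In that case, Lemma~\ref{lem:colorings}(2) and the Pieri rule give $m_\kappa=\langle h_3s_\rho,s_\eta\rangle=1$.
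\end{proof}

Let $Z=\prod_i(d_i+2)$, where the $d_i$ are the exponents of $R$.

\begin{lem}\label{lem:upper}
We have $\ao(F)\le108\,(\ell+1)!\,n^{|\eta|}\,18^{2k}Z$.
\end{lem}

\begin{proof}
By \eqref{eq:E}, we have $\ao(F)=\sum_\sigma K_{\theta,\Delta(\sigma)}$. A semistandard tableau is determined by its content and its entries below the first row, so each term is at most $n^{|\eta|}$.

A term vanishes unless $r_{\sigma(i)}\ge l_i$ for all $i$. Choose $\sigma(n),\sigma(n-1),\dots,\sigma(1)$ in turn. The number of choices for $\sigma(i)$ is one more than the number of earlier intervals that meet $J_i$. By (P1), (P3), and \eqref{eq:exponents}, at most $(\ell+1)!\,\ao(X_H)$ terms are nonzero.

Passing from $H^-$ to $H$ raises the number of earlier neighbors of $z$ from $3$ to $5$ and that of $v_0$ from $4$ to $6$. The other exponents do not change. Hence
\[
\ao(X_H)=\tfrac64\cdot\tfrac75\,\ao(X_{H^-})\le3\,\ao(X_{H^-}).
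\]
Each exponent of $R^-$ is at most the corresponding exponent of $R$. So \eqref{eq:aoframe} and \eqref{eq:cheapweight} give $\ao(X_{H^-})\le36\cdot18^{2k}Z$. Combining these bounds proves the lemma.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Suppose that $F=X_{G_1}+\dots+X_{G_r}$ with every $G_i$ admissible, repetitions being allowed. By Lemmas~\ref{lem:topF} and~\ref{lem:top}, some $G_i$ is a frame $\widehat L$ with $X_L=X_R$. The underlying graph of $L$ is an induced subgraph of $G_i$, so it is admissible. By Theorem~\ref{thm:rigid}, it is isomorphic to $R$.

The functional $\ao$ is positive on every summand. Thus \eqref{eq:aoframe} and Proposition~\ref{prop:weight} give
\[
\ao(F)\ge\ao(X_{\widehat L})=\wt(L)\,Z\ge20^k\,18^{k-2}Z .
\]
Comparing with Lemma~\ref{lem:upper}, we obtain
\begin{equation}\label{eq:final}
\left(\frac{10}{9}\right)^{k}\le34992\,(\ell+1)!\,(18k+11+\ell)^{|\eta|}.
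\end{equation}
For fixed $\eta$, the left side is exponential in $k$ and the right side is polynomial. We may therefore fix $k$ so that \eqref{eq:final} fails. For this $k$, Procedure~\ref{proc:shape} produces the required shape for every sufficiently large $N$. Each $X^{(N')}_{\mu'/\nu'}$ is the chromatic symmetric function of an admissible graph, so these shapes violate Conjecture~\ref{conj:SS}.
\end{proof}

\begin{ex}\label{ex:explicit}
Let $\eta=(3)$ and $k=400$, so that $\ell=0$ and $n=7211$. Since $(10/9)^{22}>10$, the left side of \eqref{eq:final} exceeds $10^{18}$. The right side is $34992\cdot7211^3<2\cdot10^{16}$. So Conjecture~\ref{conj:SS} fails for $\theta=(N-3,3)$ and a connected skew shape with $7211$ rows.
\end{ex}

\section{Connections to Kazhdan--Lusztig characters}\label{sec:KL}

\subsection{The conjectures of Haiman and of Abreu and Nigro}

For an element $a$ of the Hecke algebra of $\Sn$, put $\ch(a)=\sum_{\lambda\vdash n}\chi^\lambda(a)s_\lambda$. At $q=1$ this is the linear map with $\ch(\sigma)=p_{\type(\sigma)}$, and the Kazhdan--Lusztig basis becomes the $\mathbb{Z}$-basis
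\[
C'_w(1)=\sum_{\sigma\le w}P_{\sigma,w}(1)\,\sigma
\]
of $\mathbb{Z}\Sn$. A permutation $u$ is \emph{codominant} if it avoids the pattern $312$. In that case $\omega\ch(C'_u(1))$ is the chromatic symmetric function of a natural unit interval graph; see \cite{Hai} and \cite[Section 1]{AN}.

The conjecture of Abreu and Nigro states that each $\ch(q^{\ell(w)/2}C'_w)$ is an $\mathbb{N}[q]$-combination of the $\ch(q^{\ell(u)/2}C'_u)$ with $u$ codominant. Setting $q=1$ shows that Theorem~\ref{thm:KL} refutes it. The link with Jacobi--Trudi matrices is the following theorem of Haiman.

\begin{thm}[{\cite[Theorem 1.5]{Hai}; see also \cite{RS}}]\label{thm:Haiman}
For all $\theta$ and $\mu/\nu$, the element $\sum_{\sigma\in\Sn}K_{\theta,\Delta(\sigma)}\,\sigma$ is a nonnegative integer combination of the elements $C'_w(1)$.
\end{thm}

\begin{proof}[Proof of Theorem~\ref{thm:KL}]
Take $\theta$ and $\mu/\nu$ from Example~\ref{ex:explicit}. By Theorem~\ref{thm:Haiman},
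\[
X^\theta_{\mu/\nu}=\sum_{w\in\mathfrak{S}_{7211}}a_w\,\omega\ch(C'_w(1))
\]
with nonnegative integers $a_w$. The left side is not a nonnegative integer combination of chromatic symmetric functions of admissible graphs. So the same is true of $\omega\ch(C'_w(1))$ for at least one $w$. Natural unit interval graphs are admissible, and the theorem follows.
\end{proof}

\subsection{Conclusion and discussion}

The threshold in Corollary~\ref{cor:classification} is visible in the construction. In a natural graph with vertices $v'_0<y<z<v_0$, removing the inner edge $yz$ forces one to remove the outer edge $v'_0v_0$ as well. In Lemma~\ref{lem:colorings}, by contrast, the cells of $\eta$ can all be spent on other overlaps, including that of $y$ and $z$, so that $v'_0$ and $v_0$ must still receive different colors. Since the endpoints increase strictly, $J_{v'_0}\cap J_{v_0}\neq\emptyset$ implies $|J_y\cap J_z|\ge3$. The mechanism therefore needs a horizontal strip of three cells in $\eta$.

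Our obstruction concerns integrality, which is exactly what Conjecture~\ref{conj:SS} adds to Stembridge's positivity conjecture. Indeed, $\lambda_1!\lambda_2!\cdots e_\lambda$ is the chromatic symmetric function of a disjoint union of cliques. By Hikita's theorem, the version of Conjecture~\ref{conj:SS} with nonnegative rational coefficients is thus simply a restatement of the $h$-positivity of $E^\theta_{\mu/\nu}$. We do not prove or disprove that positivity here, nor Haiman's positivity conjecture \cite[Conjecture 2.1]{Hai}. Our results show that neither can be obtained through the conjectured reductions.

We have not tried to minimize the number of rows, and we do not know the smallest counterexample. We also do not know whether there is an integer $d\ge2$, independent of $\theta$ and $\mu/\nu$, for which $d\,E^\theta_{\mu/\nu}$ always has a decomposition as in Conjecture~\ref{conj:SS}.

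\end{document}
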